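\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{pg}[theorem]{}
\newenvironment{remark}{\begin{rk}\em}{\end{rk}}
\newenvironment{para}[1]{\begin{pg}{\bf #1.}\em\ }{\end{pg}}
\newcommand{\proof}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\par\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
\title{Higher order anticanonical embeddings of singular Fano varieties}
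\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beltrametti, Di Rocco and Sommese listed the smooth threefolds whose anticanonical bundle gives an embedding of order $k\ge2$. We extend their theorem to all normal threefolds with Cartier canonical divisor, for each of the three usual notions of order. In every dimension $n\ge3$ we classify the normal varieties whose anticanonical bundle is $k$-jet ample with $k\ge n-1$, with no further assumption on the singularities. We do the same for $k$-very ampleness and $k$-spannedness when the singularities are compound Du Val.

\medskip\noindent
2020 {\em Mathematics Subject Classification}. Primary 14J45; Secondary 14C20, 14E30.
\end{abstract}

\section*{Introduction}

Let $X$ be a normal complex projective variety of dimension $n\ge3$ on which $-K_X$ is a line bundle. The order of the embedding defined by $-K_X$ can be measured by $k$-jet ampleness, by $k$-very ampleness or by $k$-spannedness, each of which implies the next (see (\ref{order})). Beltrametti, Di Rocco and Sommese \cite[(5.3)]{BDS} determined the smooth threefolds for which the order is at least $2$. These are $\PP^3$, the quadric, the Del Pezzo threefolds of degree at least $2$, and $\PP^1\times\PP^2$. Their proof rests on Shokurov's theorem on the existence of lines.

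Here we remove both the smoothness and the restriction on the dimension. Our main result, Theorem (\ref{main}), says the following.
\begin{quote}\em
The bundle $-K_X$ is $(n-1)$-jet ample if and only if $X$ is $\PP^n$, a quadric, a Del Pezzo variety of degree at least $3$, or $\PP^1\times\PP^2$. If $n=3$, or if $X$ has compound Du Val singularities, then for $(n-1)$-very ampleness and for $(n-1)$-spannedness one has to add exactly the Del Pezzo varieties of degree $2$.
\end{quote}
In the first statement, and in the threefold case of the second, $X$ is not assumed to be Cohen--Macaulay, $\QQ$-factorial or log canonical.

Earlier results in arbitrary dimension mostly concern the range $k\ge n$. Bauer and Szemberg \cite{BaSz}, Liu and Zhuang \cite{LZ} and Zhuang \cite{Zhu} study the varieties whose anticanonical Seshadri constant at a smooth point is at least $n$. Manifolds on which all curves have anticanonical degree at least $n$ are classified in \cite{CMS} and \cite{DH}. For manifolds and the bounds $n-1$ and $n-2$, Watanabe \cite{Wa} treats Picard number greater than one and records the general problem as open. The closest work in the singular case is that of Casagrande, Jahnke and Radloff \cite{CJR}. They bound the Picard number of Gorenstein almost Fano threefolds with canonical singularities and no curves of degree one.

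In \S\ref{back} we fix the terminology and state the results that we quote.

In \S\ref{jets} we show that if $-K_X$ is $(n-1)$-jet ample, then $X$ is a cone or has only compound Du Val singularities. The idea of applying a vanishing theorem on the blowup comes from \cite{BaSz} and \cite{LZ}, where the point blown up is smooth.

In \S\ref{lci} we prove a divisibility theorem for $-K_X$ on terminal local complete intersections, which takes the place of Shokurov's theorem. The proof breaks free curves into free curves, a strategy known for manifolds as movable bend-and-break \cite{LT}. It ends by using the integral Hodge conjecture for curves on rationally connected manifolds, recently proved in \cite{HW} (see also \cite{TX} and \cite{IHC}).

In \S\ref{mmp} we reduce to this case by means of extremal contractions, as is done for canonical threefolds in \cite{CJR}. We also treat the threefolds whose singularities are not canonical.

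In \S\ref{class} we prove the main theorem and say what remains open.

\section{Background material}\label{back}

\begin{para}{Notation}
Varieties and curves are irreducible, reduced and defined over $\CC$. We write $L=-K_X$, and we use the same letter for the pullbacks of $L$. The {\em degree} of a curve, or of a map from a curve, is its degree with respect to $L$. A {\em Fano variety} is a normal projective variety on which $L$ is an ample line bundle. We abbreviate ``local complete intersection'' to {\em lci}. For a line bundle $A$ on $V$ we put $R(V,A)=\bigoplus_{t\ge0}H^0(V,tA)$.
\end{para}

\begin{para}{Special varieties}\label{special}
(See \cite[Chapter I]{Fu} and \cite{Fu2}.) For every polarized variety $(V,H)$ one has $h^0(H)\le\dim V+H^{\dim V}$, and $H$ is very ample if equality holds.

A {\em Del Pezzo variety} of degree $\delta=H^n$ is a Gorenstein polarized variety $(X,H)$ such that $-K_X=(n-1)H$ and $H^i(X,tH)=0$ for $0<i<n$ and all $t$. If $\delta\ge3$, then $H$ is very ample. If $\delta=2$, then $|H|$ defines a double cover of $\PP^n$ branched along a quartic. If $\delta=1$, then $X$ contains a curve $C$ of arithmetic genus one with $H\cdot C=1$.

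Let $X$ be a Fano variety with canonical singularities, and let $L=rH$ with $H$ a line bundle and $r\ge n-1$. The Kobayashi--Ochiai theorem holds for $X$, by Kawamata--Viehweg vanishing. Thus either $r=n+1$ and $X=\PP^n$, or $r=n$ and $X$ is a quadric, or $r=n-1$ and $(X,H)$ is a Del Pezzo variety.
\end{para}

\begin{para}{$k$-th order embeddings}\label{order}
Consider the restriction maps $H^0(L)\to H^0(L|_Z)$. The bundle $L$ is
\begin{itemize}
\item {\em $k$-jet ample} if they are onto for all $Z$ defined by ideals $\fm_{x_1}^{k_1}\cdots\fm_{x_r}^{k_r}$, where the points $x_i$ are distinct and $\sum k_i=k+1$;
\item {\em $k$-very ample} if they are onto for all $Z$ of length $k+1$;
\item {\em $k$-spanned} if they are onto for all $Z$ of length $k+1$ with local rings of the form $\CC[t]/(t^j)$.
\end{itemize}
Singular points of $X$ are allowed throughout. If $H$ is very ample, then $kH$ is $k$-jet ample.

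If $L$ is $k$-spanned, then $h^0(L|_C)\ge k+1$ for every curve $C$. Hence {\em every curve has degree at least $k$, and a curve of degree $k$ is a smooth rational curve.}
\end{para}

\begin{para}{Singularities}\label{sing}
Let $X$ be normal with $K_X$ Cartier. We say that $X$ has {\em compound Du Val} (cDV) singularities if the general surface section through each point $P$ is smooth or Du Val at $P$. Such an $X$ is canonical and lci. By adjunction and inversion of adjunction, the condition at $P$ holds if and only if the pair $(X,\fm_P^{n-2})$ is klt near $P$.

If $X$ is canonical, there is a crepant projective birational morphism $Y\to X$ with $Y$ terminal and $\QQ$-factorial \cite{BCHM}. If $X$ is cDV, then so is $Y$, because $\fm_P\cO_Y\subset\fm_Q$ for every point $Q$ over $P$. If $n=3$, then $Y$ is always cDV \cite[\S5.3]{KM}.

On a terminal lci variety the singular locus has codimension at least $3$. Therefore every $\QQ$-Cartier Weil divisor is Cartier, by purity \cite[X.3.4]{SGA}.
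\end{para}

\begin{para}{Rational curves}\label{curves}
We use the following results.
\begin{enumerate}
\item[(R1)] Let $X$ be lci and let $f:\PP^1\to X$ have degree $d$ and meet the smooth locus. Then $\Hom(\PP^1,X)$ has dimension at least $n+d$ at $f$ \cite[II.1.3]{Ko}.
\item[(R2)] In a family of rational curves with no reducible or nonreduced limits, only finitely many members pass through two distinct points. If such a family sweeps out a locus of dimension $m$, it has dimension at most $2m-2$ \cite[II.5, IV.2]{Ko}.
\item[(R3)] Let $(V,A)$ be a normal polarized variety of dimension $m$. If the rational curves of least $A$-degree contain a family of dimension at least $2m-2$, then $V=\PP^m$ and they are the lines (\cite{CMS}, in the form stated in \cite[\S2]{HN}).
\item[(R4)] Let $Y$ be terminal, and let $F$ be a positive dimensional component of a fiber of the contraction of a $K_Y$-negative extremal face. Then $F$ is covered by rational curves $C$ with $-K_Y\cdot C\le\dim F+1$ \cite{JLR}.
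\item[(R5)] Let $Y\to W$ be an equidimensional projective fibration of normal varieties with general fiber $\PP^m$, and let $A$ be relatively ample. Assume that no rational curve in a fiber has smaller $A$-degree than the lines of the general fiber. Then all fibers are irreducible and generically reduced. If $W$ is smooth, the fibration is a $\PP^m$-bundle \cite[\S3]{HN}.
\item[(R6)] If $V$ is a rationally connected projective manifold, then $H_2(V,\ZZ)$ is generated by classes of rational curves \cite[Theorem 1.1]{HW}.
\end{enumerate}
\end{para}

\section{Jets at a singular point}\label{jets}

Let $X$ be normal of dimension $n\ge3$ with $K_X$ Cartier, and let $P\in X$. Choose a log resolution $\pi:Y\to X$ with $\fm_P\cO_Y=\cO_Y(-F)$. For integers $t\ge0$ consider the multiplier ideals
$$\cJ_t=\pi_*\cO_Y(K_{Y/X}-tF)\subset\cO_X.$$
The higher direct images of these sheaves vanish. By (\ref{sing}), the point $P$ is cDV if and only if $\cJ_{n-2}$ is trivial at $P$.

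\begin{lemma}\label{jump}
If $P$ is a singular point, then $\cJ_{n-2}\ne\cJ_{n-1}$.
\end{lemma}
\proof Put $\cO_F(1)=\cO_F(-F)$. For $t\ge1$, the vanishing of the higher direct images gives
$$H^0(\omega_F(t))\cong\cJ_{t-1}/\cJ_t,\qquad H^i(\omega_F(t))=0\quad(i>0).$$
Assume that $\cJ_{n-2}=\cJ_{n-1}$. The scheme $F$ is Gorenstein and $\cO_F(1)$ is spanned, so multiplication by a general section embeds $H^0(\omega_F(t))$ in $H^0(\omega_F(t+1))$. Hence $\omega_F(t)$ has no cohomology for $1\le t\le n-1$. By duality the same holds for $\cO_F(-t)$.

Now $n$ general sections of $\cO_F(1)$ define a morphism $g:F\to\PP^{n-1}$, whose degree is the multiplicity $e$ of $X$ at $P$. Beilinson's resolution and the vanishing just obtained give
$$Rg_*\cO_F\cong R\Gamma(F,\cO_F)\otimes\cO_{\PP^{n-1}}.$$
In particular $H^j(\cO_F)\cong H^{n-1+j}(\cO_F(-n))=0$ for $j>0$. Thus $Rg_*\cO_F\cong\cO^{\oplus e}$. It follows that $h^0(\cO_F)=e$ and that $H^1(\cO_F(t))=0$ for all $t\ge0$.

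The theorem on formal functions now gives $R^1\pi_*\cO_Y(-F)=0$ at $P$. Since $X$ is normal, the map $\cO_{X,P}/\fm_P\to H^0(\cO_F)$ is therefore onto. So $e=1$, and $P$ is a smooth point.\qed

\begin{theorem}\label{cone}
Let $X$ be a Fano variety of dimension $n\ge3$ such that $L$ is $(n-1)$-jet ample. Then either $X$ has cDV singularities, or $X$ is a Del Pezzo variety which is a cone, with rulings of degree $n-1$.
\end{theorem}
\proof Let $P$ be a singular point, and let $B$ be the blowup of $X$ at $P$, with exceptional Cartier divisor $E$. By jet ampleness, the sections of $L\otimes\fm_P^{n-1}$ map onto $\fm_P^{n-1}/\fm_P^n$ and have no common zero other than $P$. Hence
$$N=L-(n-1)E$$
is spanned by these sections. The morphism $\phi$ that they define restricts on the scheme $E$ to the $(n-1)$-th Veronese embedding of the projectivized tangent cone.

Suppose that $N$ is big. Then $H^1(X,\cJ_{n-1})=H^1(Y,K_Y+N)=0$. So every global section of $\cO_X/\cJ_{n-1}$ is constant. By Lemma (\ref{jump}), the subsheaf $\cJ_{n-2}/\cJ_{n-1}$ is nonzero. It is supported at $P$, so it has a nonzero section, and therefore contains the constant $1$. Thus $\cJ_{n-2}=\cO_X$ and $P$ is cDV.

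Suppose that $N$ is not big. Then $\phi(B)$ is a variety of dimension at most $n-1$ which contains $E$ as a closed subscheme. Hence $\phi(B)=E$, and $\phi:B\to E$ is a retraction with $N=(n-1)\phi^*\cO_E(1)$. So
$$L=(n-1)H,\qquad H=\phi^*\cO_E(1)+E.$$
Since the section $E$ is a Cartier divisor, $\phi$ is smooth of relative dimension one along $E$. As $B\setminus E$ is normal, it follows that $E$ and $B$ are normal.

A curve $C$ in a fiber of $\phi$ is not contained in $E$, so $E\cdot C=H\cdot C>0$. Thus every component of a fiber passes through the single point where that fiber meets $E$. The fibers are therefore irreducible and generically reduced curves of degree $n-1$. They are rational by (\ref{order}), and $\phi$ is a $\PP^1$-bundle by \cite[II.2.8]{Ko}.

A member of $|L|$ missing $P$ is a finite multisection of the affine line bundle $B\setminus E\to E$. Its fiberwise barycenter is a section $E'$ disjoint from $E$, and $E'\in|H|$. Hence $H$ is a line bundle on $X$, and $X$ is the cone with
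$$R(X,H)=R(E,\cO_E(1))[u].$$

It remains to check that this ring is Cohen--Macaulay. Adjunction on $E'$ gives $-K_E=\cO_E(n-2)$. Let $E=V_{n-1}\supset\dots\supset V_2$ be successive general hyperplane sections. They are normal, and $-K_{V_2}=\cO(1)$. We have $H^1(V_2,\cO(t))=0$ for $t<0$ by Mumford's vanishing theorem, and for $t\ge0$ by duality. By normality $H^1(V_j,\cO(t))=0$ for $t\ll0$. The restriction sequences then give this vanishing for all $j$ and $t$. So the section ring of $V_2$ is Cohen--Macaulay, and it is the quotient of $R(X,H)$ by a regular sequence. Therefore $(X,H)$ is a Del Pezzo variety.\qed

\section{Fano local complete intersections}\label{lci}

Call a prime divisor of an $n$-fold {\em special} if its normalization is $\PP^{n-1}$ and $L$ pulls back to $\cO(n-1)$. This section is devoted to the following result.

\begin{theorem}\label{div}
Let $X$ be a terminal lci Fano variety of dimension $n\ge2$ with no special divisor. Assume that every curve on $X$ has degree at least $k$, where $k\ge n-1$ and $2k\ge n+2$. Then $L$ is divisible in $\Pic X$ by an integer $a\ge k$.
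\end{theorem}

We keep these hypotheses until the end of the section. A {\em family} is an irreducible locally closed subset $V\subset\Hom(\PP^1,X)$ which is invariant under the action of $\CC^*$ on $\PP^1$. Constant maps are allowed. The family is {\em covering} if the images of its members sweep out a dense subset of $X$.

Let $d$ be the degree of the maps in $V$. Let $Z_0$ and $Z_\infty$ be the closures of the images of $V$ under evaluation at $0$ and $\infty$, and let $c_0$ and $c_\infty$ be their codimensions. Define the {\em excess} of $V$ by
$$e(V)=\dim V-d-\tfrac12(\dim Z_0+\dim Z_\infty).$$
A family of constant maps has excess zero.

\begin{lemma}\label{cover}
If $V$ is a covering family of nonconstant maps, then
$$e(V)\le\left(\tfrac12c_0-\min(c_0,2)\right)+\left(\tfrac12c_\infty-\min(c_\infty,2)\right).$$
If moreover $V$ is an irreducible component of $\Hom(\PP^1,X)$, then $c_0=c_\infty=0$ and $e(V)=0$, and the general member of $V$ is a free curve in the smooth locus of $X$.
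\end{lemma}
\proof Take a resolution $\pi:X'\to X$ on which the preimage of each of $Z_0$, $Z_\infty$ is a divisor or all of $X'$. Write $K_{X'}=\pi^*K_X+\sum a_jE_j$, where the $E_j$ are the exceptional divisors. Since $X$ is terminal and $K_X$ is Cartier, all $a_j\ge1$. The general member of $V$ lifts to a free curve $f$ on $X'$. These lifts lie in a component of $\Hom(\PP^1,X')$ of dimension
$$n+d-\sum a_j\deg f^*E_j.$$

If $c_0>0$, then $f(0)$ lies on a prime divisor which maps onto $Z_0$. This is a nontrivial condition, because a general reparametrization of $f$ violates it. If $c_0\ge2$, the divisor is exceptional, so the point $0$ also contributes at least $1$ to the sum. The same holds at $\infty$. The two conditions are independent, since $0$ and $\infty$ can be moved separately. Hence $\dim V\le n+d-\min(c_0,2)-\min(c_\infty,2)$, which is the stated inequality.

A component is invariant under all reparametrizations, so it has $c_0=c_\infty=0$. We may then take $\pi$ to be an isomorphism over the smooth locus, with divisorial exceptional set. By (R1), $\dim V\ge n+d$. So equality holds, and $f$ meets no $E_j$.\qed

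A family of nonconstant maps is {\em rigid} if the general fiber of the evaluation $V\to X\times X$ at $(0,\infty)$ has dimension one. This means that the fiber is a finite union of $\CC^*$-orbits.

\begin{lemma}\label{break}
Let $V$ be a family of degree $d>0$ which is not rigid. Then there are families $V_1,\dots,V_r$ of degrees $d_i<d$, and an integer $s\ge0$, with the following properties:
\begin{enumerate}
\item $Z_0(V_1)=Z_0(V)$, $\ Z_\infty(V_i)=Z_0(V_{i+1})$, $\ Z_\infty(V_r)=Z_\infty(V)$;
\item $e(V)\le\sum e(V_i)-s$;
\item if $s=0$, then $d=\sum d_i$.
\end{enumerate}
\end{lemma}
\proof Embed $X$ by $mL$ and put $D=md$. A member of $V$ is given by a vector valued polynomial $F(t)=\sum_{j=0}^DF_jt^j$, unique up to a scalar, with $F_0\ne0$ and $F_D\ne0$. Let $\Pi$ be the projective space of all vector valued polynomials of degree at most $D$. The group $\CC^*$ acts on $\Pi$ by rescaling $t$. Let $O(F)$ be the closure of the orbit of $F$, regarded as a cycle with the multiplicity given by the orbit map. Let $T$ be the closure of the set of points $(O(F),[F_0],[F_D])$, $F\in V$, in $\operatorname{Chow}(\Pi)\times X\times X$. Then $\dim T=\dim V-1$.

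Every point of $T$ is a limit along an arc, on which the $F_j$ are Laurent series. The limit cycle is
$$O(F^1)+\dots+O(F^r),$$
where $F^i$ is the initial form of $F$ along the $i$-th edge of its Newton polygon. The highest term of $F^i$ is the lowest term of $F^{i+1}$. Each $F^i$ is itself a limit of members of $V$, because $V$ is invariant under rescaling.

Let $(x,y)$ be a general point of the image of $V$. The fiber $T_{x,y}$ has positive dimension. On its open subset where $r=1$, we can rescale $F$ and $t$ so that $F_0$ and $F_D$ are fixed vectors. This presents the open subset as the image of an affine scheme under a map with finite fibers. The map is proper, because the Newton polygon has more than one edge as soon as an intermediate coefficient tends to infinity. So the open subset contains no complete curve, and its complement has a component of codimension one in $T_{x,y}$. We obtain an irreducible set $T'$ of chains with a fixed $r\ge2$, which has dimension $\dim V-2$ and dominates the image of $V$ in $X\times X$.

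For a general chain in $T'$ write $F^i=t^{j_i}g_i(t)G_i(t)$. Here $g_i$ is a scalar polynomial with $g_i(0)\ne0$, and $G_i$ has no zeros. So $G_i$ defines a map $\PP^1\to X$, of some degree $d_i$ with $0\le d_i<d$. Let $V_i$ be the closure of the set of these maps and their rescalings. Property 1 holds by construction. Put $Z_i=Z_\infty(V_i)$.

Let $s_i$ be the number of distinct roots of $g_i$, and let $s=\sum s_i$. The cycles $O(F^i)$ depend on at most $\dim V_i+s_i-1$ parameters. Requiring $O(F^{i+1})$ to start at a given general point of $Z_i$ imposes $\dim Z_i$ conditions. Therefore
$$\dim V-2\le\sum_{i=1}^r(\dim V_i+s_i-1)-\sum_{i=1}^{r-1}\dim Z_i.$$
Since $r\ge2$, this gives
$$e(V)\le\sum e(V_i)+s-\Bigl(d-\sum d_i\Bigr).$$

Finally, $m(d-\sum d_i)=\sum\deg g_i$. Write $F^i$ as the limit of a one-parameter family of maps and resolve the indeterminacy. The multiplicity of a root of $g_i$ is then the $mL$-degree of the nonzero effective curve class that appears over that root. So it is at least $mk$. Hence $d-\sum d_i\ge ks\ge2s$, and properties 2 and 3 follow.\qed

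Call an integer $d$ {\em basic} if $0<d\le n+1$ and there is a covering family of degree $d$.

\begin{proposition}\label{excess}
Every family $V$ has $e(V)\le0$. If $e(V)=0$ and $c_0\in\{0,4\}$, then $c_\infty\in\{0,4\}$ and the degree of $V$ is a sum of basic integers.
\end{proposition}
\proof We use induction on the degree $d$. The case $d=0$ is trivial.

If $V$ is not rigid, Lemma (\ref{break}) and induction give $e(V)\le0$. Equality forces $s=0$ and $e(V_i)=0$ for all $i$. The second assertion then follows by applying it to $V_1,\dots,V_r$ in turn.

Let $V$ be rigid. Then $\dim V\le\dim Z_0+\dim Z_\infty+1$, that is,
\begin{equation}\label{rigid}
e(V)\le n+1-d-\tfrac12(c_0+c_\infty).
\end{equation}
As $d\ge n-1$, we get $e(V)\le0$ when $c_0+c_\infty\ge4$. When $c_0+c_\infty\le3$ and $V$ is covering, we get it from Lemma (\ref{cover}).

In the remaining case the curves sweep out a prime divisor $G$. By symmetry we may assume that $Z_0=G$ and that $c_\infty$ is $1$ or $2$. Suppose that $e(V)>0$. Then $d=n-1$ and equality holds in (\ref{rigid}). So a general point of $G$ is joined to a general point of $Z_\infty$ by a curve of degree $n-1$. For both values of $c_\infty$, the curves through a general point of $G$ depend on at least $n-2$ parameters. Hence the whole family of curves has dimension at least $2n-4$. By (R3), applied to the normalization, $G$ is special. This contradicts our assumption, and the first assertion is proved.

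Now let $V$ be rigid with $e(V)=0$. If $c_0=4$, then (\ref{rigid}) gives $c_\infty=0$. If $c_0=0$, then (\ref{rigid}) gives $c_\infty\le4$, and Lemma (\ref{cover}) excludes the values $1$, $2$, $3$. In both cases $V$ is covering, and $d\le n+1$ by (\ref{rigid}).\qed

\begin{proposition}\label{two}
There is at most one basic integer.
\end{proposition}
\proof Suppose that $a<b$ are basic. We have $k\le a<b\le n+1<2k$. Hence a stable map of genus zero and degree $a$ or $b$ has only one component that is not contracted, and that component maps birationally onto its image.

By Lemma (\ref{cover}), through a general point of $X$ there pass free curves of degrees $a$ and $b$ contained in the smooth locus. Their union is smoothable. It lies in an irreducible component $M$ of the coarse moduli space $\overline M_{0,0}(X,a+b)$, of dimension $n+a+b-3$, whose general member has irreducible domain. Let $Z$ be the reduced preimage of $M$ in $\overline M_{0,2}(X,a+b)$. It is an irreducible projective variety, and the involution $\tau$ that exchanges the marked points acts on it.

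Let $\Delta\subset Z$ be the locus where a node divides the curve into a part of degree $a$ carrying the first marked point and a part of degree $b$ carrying the second. These stable maps have no automorphisms, so the smoothing parameter of the node makes $\Delta$ a Cartier divisor. It is nonempty, and
$$\dim\Delta=n+a+b-2\ge n+2k-1>2n.$$
Moreover $\Delta\cap\tau\Delta=\emptyset$. Indeed, a curve in the intersection would have two nodes enclosing a subcurve of degree $b-a$, whereas $0<b-a<k$.

Let $x$ and $y$ be the images of the marked points. On $\Delta$, let $z$ be the image of the node. Denote the corresponding pullbacks of $L$ by $L_x$, $L_y$, $L_z$. Then $\Delta|_\Delta=-\psi'-\psi''$, where $\psi'$ and $\psi''$ are the cotangent lines of the two branches at the node.

We have $a\psi'\equiv L_x-L_z$, a special case of a relation of Lee and Pandharipande \cite{LP}. To check it, note that forgetting $x$ makes $\overline M_{0,2}(X,a)$ a $\PP^1$-bundle over $\overline M_{0,1}(X,a)$. Both sides have degree $a$ on the fibers, and both are trivial on the section where the two points coincide. Similarly $b\psi''\equiv L_y-L_z$. Therefore
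\begin{equation}\label{normal}
\Delta|_\Delta\equiv\frac{L_z-L_x}{a}+\frac{L_z-L_y}{b}.
\end{equation}

Let $q$ be the dimension of the image of $\Delta$ in $X\times X$ under $(x,y)$, so that $q<\dim\Delta$. Choose a $\tau$-invariant ample class $A$ on $Z$ and put
$$\Theta=(L_x+L_y)^q\cdot A^{\dim\Delta-1-q}.$$
The cycle $(L_x+L_y)^q\cdot\Delta$ is a positive combination of general fibers of those components of $\Delta$ whose image has dimension $q$. These fibers have positive dimension, and $L_x$ and $L_y$ are trivial on them.

At a general point of any component of $\Delta$ we have $x\ne z\ne y$, since the marked points move freely on the two curves. By (R2), only finitely many points of $\Delta$ have the same $x$, $z$, $y$ as such a point. So $z$ is not constant on the fibers above. Now (\ref{normal}) gives
$$\Delta^2\cdot\Theta=\left(\frac1a+\frac1b\right)L_z\cdot\Theta\cdot\Delta>0.$$
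By symmetry $(\tau\Delta)^2\cdot\Theta>0$, while $\Delta\cdot\tau\Delta\cdot\Theta=0$. Since $\Theta$ is a product of $\dim Z-2$ nef classes, this contradicts the Hodge index theorem.\qed

\noindent{\em Proof of Theorem} (\ref{div}). Let $X'\to X$ be a resolution. It is rationally connected \cite{Zha}. The general deformation of a free rational curve on $X'$ maps to a member of a covering component of $\Hom(\PP^1,X)$. By (\ref{cover}), (\ref{excess}) and (\ref{two}), there is exactly one basic integer $a$, and it divides the $L$-degree of every free rational curve on $X'$. Clearly $a\ge k$.

Any rational curve on $X'$ can be smoothed to a free curve after attaching suitable very free curves to it \cite[II.7]{Ko}. So $a$ divides the degree of every rational curve on $X'$. By (R6), it divides the value of $c_1(L)$ on every class in $H_2(X',\ZZ)$. Since $\Pic X'=H^2(X',\ZZ)=\Hom(H_2(X',\ZZ),\ZZ)$, we have $L=aH'$ on $X'$. The pushforward $H$ of $H'$ is a Weil divisor with $aH=L$, and it is Cartier by (\ref{sing}).\qed

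\section{Extremal contractions}\label{mmp}

We begin with a remark on special divisors. Let $G$ be a special Cartier divisor in a Gorenstein $n$-fold, and let $\ell$ be the image of a line. By adjunction, the conductor of the normalization $\PP^{n-1}\to G$ is a divisor of degree
\begin{equation}\label{cond}
1+G\cdot\ell.
\end{equation}
This number is therefore nonnegative, and it is zero exactly when $G\cong\PP^{n-1}$.

\begin{theorem}\label{weak}
Let $Y$ be a $\QQ$-factorial terminal lci projective variety of dimension $n\ge3$, with $L=-K_Y$ nef and big. Assume that every curve has degree $0$ or at least $k$, where $k\ge n-1$. If $n\ge4$, assume also that $L^n\ge(n-1)^n$ or that all curves of degree $n-1$ are smooth. Then either $L$ is divisible in $\Pic Y$ by an integer $r\ge k$, or $Y=\PP^1\times\PP^2$ and $k=2$.
\end{theorem}
\proof The variety $Y$ is factorial by (\ref{sing}), and it is rationally connected \cite{Zha}. We use induction on its Picard number. Let $\varphi:Y\to W$ be the contraction of a $K_Y$-negative extremal ray. By (R4), every positive dimensional component of a fiber has dimension at least $n-2$. In particular it is not contained in $\Sing Y$. There are four cases.

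\medskip\noindent{\em Case 1: $\varphi$ is birational.} By (R4), the ray contains a rational curve of degree at most $n$ that meets the smooth locus. It cannot split, since $n<2(n-1)$. By (R1) it moves in a family of dimension at least $2n-4$. By (R2) and (R3), it has degree $n-1$, and its deformations sweep out a special divisor $G$, which $\varphi$ contracts to a point. Thus $k=n-1$.

As $G\cdot\ell<0$, formula (\ref{cond}) gives $G\cong\PP^{n-1}$ and $G\cdot\ell=-1$. Since $G$ is Cartier, $Y$ is smooth along $G$, and $\varphi$ is the blowup of a smooth point $w\in W$. Put $L_W=-K_W$. Then
$$\varphi^*L_W=L+(n-1)G,\qquad L_W^n=L^n+(n-1)^n.$$
So $W$ satisfies the hypotheses of the theorem, and no curve of degree zero passes through $w$. If $n-1$ divides $L_W$, it divides $L$ and we are done.

Otherwise, by induction, either $W=\PP^1\times\PP^2$, or $L_W$ is divisible by some $r\ge n$ that is not a multiple of $n-1$. In the latter case, by (\ref{special}), the anticanonical model of $W$ is a quadric, or is $\PP^n$ with $n\ge4$. This model is isomorphic to $W$ near $w$. Take a line through $w$ in the fiber $\PP^2$, in the quadric, or in $\PP^n$. Its strict transform in $Y$ has degree $1$, $1$ or $2$ respectively. Each of these is smaller than $n-1$ in the case concerned, a contradiction.

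\medskip\noindent{\em Case 2: $W$ is a surface.} Since $\varphi$ is extremal, no fiber contains a divisor, so $\varphi$ is equidimensional. By (R4), (R1) and (R3), the general fiber is $\PP^{n-2}$ and $k=n-1$. By (R5), every fiber has a point at which both the fiber and $Y$ are smooth. Hence $W$ is smooth and $\varphi$ is a projective bundle. As $W$ is rational, $Y=\PP(\cE)$ with $\cE$ of rank $n-1$. With $\xi$ the tautological class,
$$L=(n-1)\xi-\varphi^*(K_W+c_1(\cE)).$$

Let $\Gamma\subset W$ be a smooth rational curve, and write $\cE|_\Gamma=\bigoplus\cO(e_i)$ with $e_1$ minimal. The corresponding section $\sigma$ over $\Gamma$ satisfies
$$L\cdot\sigma=\Gamma^2+2-\sum(e_i-e_1),\qquad L\cdot\sigma\equiv-(K_W+c_1(\cE))\cdot\Gamma\pmod{n-1}.$$
If $\Gamma^2\le0$, then $L\cdot\sigma\le2$, so $L\cdot\sigma$ is $0$ or $n-1$. Such curves $\Gamma$ generate $\Pic W$ unless $W=\PP^2$. So for $W\ne\PP^2$, the unimodularity of $\Pic W$ shows that $n-1$ divides $K_W+c_1(\cE)$, and hence $L$.

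If $W=\PP^2$ and $\Gamma$ is a line, then $L\cdot\sigma\le3$. We reach the same conclusion unless $n=3$ and $L\cdot\sigma=3$ for every line. In that case a twist of $\cE$ is trivial on all lines, hence trivial, and $Y=\PP^1\times\PP^2$.

\medskip\noindent{\em Case 3: $W=\PP^1$.} The general fiber $F$ satisfies the hypotheses of Theorem (\ref{div}), since all its curves have degree at least $\dim F\ge2$. So $F$ is $\PP^{n-1}$ or a quadric, by (\ref{special}). By Tsen's theorem and factoriality, $\cO_F(1)$ extends to a $\varphi$-ample line bundle $\xi$ on $Y$.

All fibers are irreducible, because $\varphi$ is extremal. They are reduced, because $\varphi$ has a section and $Y$ is factorial and Cohen--Macaulay. By semicontinuity and the first statement of (\ref{special}), $\xi$ is very ample on every fiber, with a constant number of sections. So $Y$ embeds in $\PP(\cE)$, where $\cE=\varphi_*\xi=\bigoplus\cO(e_i)$. We twist $\xi$ so that $0=e_0\le e_i$ for all $i$.

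If $F=\PP^{n-1}$, then $L=n\xi+mF$, where $m=2-\sum e_i$ is the degree of the minimal section. So either $m=0$ and $L=n\xi$ with $n\ge k$, or $n=3$, $m=2$ and $Y=\PP^1\times\PP^2$.

If $F$ is a quadric, then $k=n-1$ and $Y\in|2\xi+cF|$ for some integer $c$. We have
$$L=(n-1)\xi+mF,\qquad m=2-c-\sum_{i=0}^ne_i.$$
It suffices to find a section of degree at most $2$. Indeed, its degree is then $0$ or $n-1$, and is congruent to $m$ modulo $n-1$. The equation of $Y$ is $\sum q_{ij}x_ix_j=0$, where $q_{ij}$ is a binary form of degree $e_i+e_j+c$.

Suppose that $c<0$. Then $q_{00}=0$, so the minimal section lies in $Y$. It has degree $m$. As $F$ is irreducible, the matrix $(q_{ij})$ has a nonzero principal minor of size at least $3$. This gives $2\sum e_i+3c\ge0$, and so $m\le1$.

Suppose that $c\ge0$, so that $m\le2$. Let $t\ge0$ be the least integer such that $\lambda=(n-1)t+m\ge3-n$. Then $\lambda\le2$. We look for a solution in binary forms $x_i$ of degrees $t-e_i$. The number of unknown coefficients exceeds the number of homogeneous equations by at least
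$$\sum_{i=0}^n(t-e_i+1)-(2t+c+1)=\lambda+n-2>0.$$
So there is a nonzero solution. After removing common factors, it defines a section of degree at most $\lambda$.

\medskip\noindent{\em Case 4: $W$ is a point.} Suppose first that $n=3$ and $k=2$. Then $Y$ deforms to a smooth Fano threefold \cite{Na} with the same Picard group and the same index \cite{JR}. If the index were one, the smooth threefold would contain a curve of degree one \cite{Sh}, and so would $Y$, by specialization. Hence the index is at least $2$.

In all other cases $2k\ge n+2$, and Theorem (\ref{div}) applies unless $Y$ contains a special divisor $G$. If it does, then $k=n-1$ and $n\ge4$. Put $c=G\cdot\ell$, which is a positive integer. By (\ref{cond}), the map $\PP^{n-1}\to G$ is not an embedding, so some line maps onto a singular curve of degree $n-1$. Our hypothesis therefore gives $L^n\ge(n-1)^n$. On the other hand $(n-1)G\equiv cL$, so
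$$cL^n=(n-1)L^{n-1}\cdot G=(n-1)^n.$$
Thus $c=1$ and $L=(n-1)G$.\qed

\begin{proposition}\label{noncan}
Let $X$ be a Fano threefold with no curve of degree one, and assume that its singularities are not canonical. Then $X=\Proj R(B,A)[u,v]$, where $A$ is an ample line bundle on an elliptic curve $B$ and $u$, $v$ have degree one. In particular $X$ is a Del Pezzo variety which contains curves of degree $2$.
\end{proposition}
\proof Run the minimal model program over $X$ on a resolution. We obtain $\pi:Y\to X$, with $Y$ terminal and $\QQ$-factorial and with $K_Y$ nef over $X$. Write $K_Y+\Delta=-L$. The divisor $\Delta$ is integral and $\pi$-exceptional. It is effective by the negativity lemma, and nonzero because $X$ is not canonical.

Thus $K_Y+L$ is not nef, and it is negative on some extremal ray, with contraction $\varphi$. On this ray $L$ is positive, since $K_Y$ is nef over $X$. So all its curves satisfy $-K_Y\cdot C>L\cdot C\ge2$. By (R4), no fiber of $\varphi$ has a component of dimension one. Since $Y$ has Picard number at least two, $\varphi$ either contracts a divisor $G$ to a point or is a fibration over a curve $B$.

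Let $S$ be the normalization of $G$ in the first case, and a general fiber in the second. By adjunction, $-(K_S+L)$ is the sum of an ample class and an effective one. So $K_{S'}+L$ is not nef on the minimal resolution $S'$ of $S$. An extremal rational curve $C$ on which it is negative is not contracted to a point of $S$. Hence $-K_{S'}\cdot C>L\cdot C\ge2$. This forces $S'=S=\PP^2$ and $L|_S=\cO(2)$.

In the first case, the image $\ell$ of a general line misses the finite set $\Sing Y$. So $\Delta\cdot\ell$ and $-G\cdot\ell$ are positive integers. Adjunction gives $3\ge(L+\Delta-G)\cdot\ell\ge4$, a contradiction.

Thus $\varphi$ is a fibration, and $Y=\PP(\cE)$ with $\cE$ of rank $3$, by (R5). The divisor $\Delta$ contains no fiber and cuts a line on each fiber, so it is a ruled surface over $B$. The map $\pi$ contracts it to a curve. Each ruling maps birationally onto this curve, since $X$ has no curve of degree one. Hence $\Delta=B\times\PP^1$ and $L|_\Delta=\cO_{\PP^1}(2)$. As $K_\Delta=-L|_\Delta$, the curve $B$ is elliptic.

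Twist $\cE$ so that the tautological class $\xi$ restricts to $\cO_{\PP^1}(1)$ on $\Delta$. Then $L=2\xi$, and there is an exact sequence
$$0\to A\to\cE\to\cO_B^{\oplus2}\to0$$
with $\deg A=\xi^3>0$. It splits because $H^1(B,A)=0$. So $R(Y,\xi)=R(B,A)[u,v]$, which is a Cohen--Macaulay ring, and $X$ is its $\Proj$. The sections $u$, $v$ generate $\xi$ along $\Delta$, and $\pi$ is an isomorphism elsewhere. Hence $\xi$ descends to a line bundle $H$ on $X$ with $L=2H$.\qed

We can now state the substitute for Shokurov's theorem.

\begin{theorem}\label{numerical}
Let $X$ be a Fano variety of dimension $n\ge3$ on which every curve has degree at least $k$, where $k\ge n-1$. If $n\ge4$, assume that $X$ has cDV singularities and that all curves of degree $n-1$ are smooth. Then $X$ is $\PP^n$ and $k\le n+1$, or $X$ is a quadric and $k\le n$, or $k=n-1$ and $X$ is a Del Pezzo variety or $\PP^1\times\PP^2$.
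\end{theorem}
\proof By Proposition (\ref{noncan}) we may assume that $X$ is canonical. Let $Y\to X$ be the crepant model of (\ref{sing}), which is lci. A curve of degree $n-1$ on $Y$ maps birationally onto a curve of the same degree on $X$, so it is smooth if $n\ge4$. Thus Theorem (\ref{weak}) applies to $Y$.

If $Y=\PP^1\times\PP^2$, then $X=Y$. Otherwise $L=rH$ on $Y$, with $r\ge k$. The line bundle $H$ descends to $X$ by the basepoint free theorem, and we conclude by (\ref{special}).\qed

\section{The classification}\label{class}

\begin{para}{A special case}
The Del Pezzo varieties of degree $2$ distinguish jet ampleness from the other two notions. For smooth threefolds and $k=2$ the following is \cite[(5.2)]{BDS}.
\end{para}

\begin{proposition}\label{double}
Let $p:X\to\PP^n$ be a double cover branched along a reduced quartic, and let $H=p^*\cO(1)$. For every $k\ge2$, the bundle $kH$ is $k$-very ample and is not $k$-jet ample.
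\end{proposition}
\proof Let $s$ be the square root of the equation of the quartic. Then
$$H^0(kH)=H^0(\cO_{\PP^n}(k))\oplus s\,H^0(\cO_{\PP^n}(k-2)).$$

Let $Z\subset X$ have length $k+1$, and choose an affine chart of $\PP^n$ that contains $p(Z)$. Let $A=H^0(\cO_Z)$, and let $B\subset A$ be the image of the polynomial ring of the chart. Then $A=B+sB$. A cyclic module of dimension $l$ over the polynomial ring is spanned by the products of its generator with the polynomials of degree less than $l$. So $B$ is spanned by polynomials of degree at most $k$.

The quotient $A/B$ is a cyclic $B$-module generated by $s$. Its dimension $l$ satisfies $l\le\dim B=k+1-l$, and so $l\le k-1$. Hence $A/B$ is spanned by the products of $s$ with polynomials of degree at most $k-2$. This proves that $kH$ is $k$-very ample.

Now let $x\in X$ lie over a smooth point of the quartic. Choose local coordinates $s,v_1,\dots,v_{n-1}$ at $x$, such that $t=s^2$ and the $v_i$ are coordinates on $\PP^n$. The part of $\cO_X/\fm_x^{k+1}$ that is odd under the covering involution is $s\cdot\cO_{\PP^n}/I$, where $I$ is generated by the monomials $t^iv^J$ with $2i+|J|\ge k$. On a line $\ell$ tangent to the quartic at $p(x)$, these monomials vanish to order at least $k$. So the odd part maps onto the $k$-dimensional space of $(k-1)$-jets on $\ell$. The odd sections of $kH$ span a subspace of dimension $h^0(\cO_\ell(k-2))=k-1$ in it. Therefore $kH$ is not $k$-jet ample.\qed

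\begin{theorem}\label{main}
Let $X$ be a normal projective variety of dimension $n\ge3$ such that $L=-K_X$ is a line bundle, and let $k\ge n-1$. Consider the following cases:
\begin{enumerate}
\item $X=\PP^n$, $L=\cO(n+1)$, $k\le n+1$;
\item $X$ is a quadric in $\PP^{n+1}$, $L=\cO_X(n)$, $k\le n$;
\item $(X,H)$ is a Del Pezzo variety of degree at least $3$, $L=(n-1)H$, $k=n-1$;
\item $X=\PP^1\times\PP^2$, $L=\cO(2,3)$, $k=2$;
\item $p:X\to\PP^n$ is a double cover branched along a reduced quartic, $L=p^*\cO(n-1)$, $k=n-1$.
\end{enumerate}
{\rm a)} The bundle $L$ is $k$-jet ample if and only if one of the cases 1--4 holds.

\smallskip\noindent
{\rm b)} Assume that $n=3$, or that $X$ has cDV singularities. Then $L$ is $k$-spanned if and only if it is $k$-very ample, and this happens if and only if one of the cases 1--5 holds.
\end{theorem}
\proof In cases 1--4, the bundle $L$ is the sum of $k$ times a very ample bundle and a spanned bundle. So it is $k$-jet ample. In case 5 it is $k$-very ample and not $k$-jet ample, by Proposition (\ref{double}).

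Conversely, let $L$ be $k$-spanned. Then $X$ is a Fano variety. By (\ref{order}), every curve has degree at least $k$, and the curves of degree $n-1$ are smooth and rational.

If $n=3$ or $X$ is cDV, Theorem (\ref{numerical}) applies. If $X$ is not cDV and $L$ is $k$-jet ample, then Theorem (\ref{cone}) shows that $X$ is a Del Pezzo variety and that $k=n-1$. So under the hypotheses of either a) or b), we are in case 1, 2 or 4, or else $X$ is a Del Pezzo variety and $k=n-1$.

A Del Pezzo variety of degree one contains a curve of degree $n-1$ and arithmetic genus one, so it does not occur. Degree two gives case 5, which is excluded in a). The higher degrees give case 3.\qed

\begin{remark}
For smooth threefolds, Fujita's list of Del Pezzo manifolds turns Theorem (\ref{main}) into the ten cases of \cite[(5.3)]{BDS}. For the singular Del Pezzo varieties see \cite{Fu2}. They form an unbounded family in each dimension, because they include the iterated cones over elliptic normal curves of every degree.
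\end{remark}

\begin{remark}
By Theorem (\ref{numerical}), every Fano threefold other than $\PP^1\times\PP^2$ whose canonical class is primitive in the Picard group contains a curve of degree one, whatever its singularities. This statement fails in dimension six, even for Picard number one. On the weighted projective space $\PP(2,3,5,5,5,5,5)$, the Picard group is generated by $-K_X=\cO(30)$. The torus invariant curves have degrees $2$, $3$, $5$ and $6$, so there is no curve of degree one.
\end{remark}

\begin{remark}
We have not proved part b) of Theorem (\ref{main}) when $n\ge4$ and the singularities are worse than cDV. What is missing is a version of Theorem (\ref{cone}) for $(n-1)$-spanned bundles. Our proof of that theorem uses the generation of all $(n-1)$-jets at the singular point.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BaSz} T. Bauer and T. Szemberg, ``Seshadri constants and the generation of jets,'' J. Pure Appl. Algebra 213 (2009).
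\bibitem{BDS} M.C. Beltrametti, S. Di Rocco, and A.J. Sommese, ``On higher order embeddings of Fano threefolds by the anticanonical linear system,'' arXiv:alg-geom/9711001.
\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, ``Existence of minimal models for varieties of log general type,'' J. Amer. Math. Soc. 23 (2010).
\bibitem{CJR} C. Casagrande, P. Jahnke, and I. Radloff, ``On the Picard number of almost Fano threefolds with pseudo-index $>1$,'' Internat. J. Math. 19 (2008).
\bibitem{CMS} K. Cho, Y. Miyaoka, and N.I. Shepherd-Barron, ``Characterizations of projective space and applications to complex symplectic manifolds,'' Adv. Stud. Pure Math. 35 (2002).
\bibitem{DH} T. Dedieu and A. H\"oring, ``Numerical characterisation of quadrics,'' Algebr. Geom. 4 (2017).
\bibitem{Fu} T. Fujita, {\em Classification Theories of Polarized Varieties}, London Math. Soc. Lecture Note Ser. 155 (1990).
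\bibitem{Fu2} T. Fujita, ``On singular Del Pezzo varieties,'' in {\em Algebraic Geometry (L'Aquila, 1988)}, Lecture Notes in Math. 1417 (1990).
\bibitem{SGA} A. Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland (1968).
\bibitem{HN} A. H\"oring and C. Novelli, ``Mori contractions of maximal length,'' Publ. Res. Inst. Math. Sci. 49 (2013).
\bibitem{HW} W. Hu and P. Wu, ``One-cycles on rationally connected varieties,'' arXiv:2612.01264.
\bibitem{JR} P. Jahnke and I. Radloff, ``Terminal Fano threefolds and their smoothings,'' Math. Z. 269 (2011).
\bibitem{JLR} E. Jovinelly, B. Lehmann, and E. Riedl, ``Optimal bounds in Bend-and-Break,'' preprint (2025).
\bibitem{Ko} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Springer (1996).
\bibitem{KM} J. Koll\'ar and S. Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge University Press (1998).
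\bibitem{LP} Y.-P. Lee and R. Pandharipande, ``A reconstruction theorem in quantum cohomology and quantum $K$-theory,'' Amer. J. Math. 126 (2004).
\bibitem{LT} B. Lehmann and S. Tanimoto, ``Geometric Manin's conjecture and rational curves,'' Compos. Math. 155 (2019).
\bibitem{LZ} Y. Liu and Z. Zhuang, ``Characterization of projective spaces by Seshadri constants,'' Math. Z. 289 (2018).
\bibitem{Na} Y. Namikawa, ``Smoothing Fano $3$-folds,'' J. Algebraic Geom. 6 (1997).
\bibitem{Sh} V.V. Shokurov, ``The existence of a straight line on Fano $3$-folds,'' Math. USSR Izv. 15 (1980).
\bibitem{TX} Z. Tian and Z. Xu, ``Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties,'' arXiv:2612.03876.
\bibitem{Wa} K. Watanabe, ``Classification of smooth Fano varieties with large pseudoindex,'' arXiv:2402.14283.
\bibitem{Zha} Q. Zhang, ``Rational connectedness of log $\QQ$-Fano varieties,'' J. Reine Angew. Math. 590 (2006).
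\bibitem{Zhu} Z. Zhuang, ``Fano varieties with large Seshadri constants,'' Adv. Math. 340 (2018).
\bibitem{IHC} ``The integral Hodge conjecture for one-cycles on rationally connected varieties,'' arXiv:2612.11775.
\end{thebibliography}
\end{document}
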